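\documentclass[oneside,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{q}[thm]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F_2}
\newcommand{\Sd}{\mathcal S_\delta}
\newcommand{\tX}{\widetilde X}
\newcommand{\tG}{\widetilde G}
\newcommand{\tH}{\widetilde H}
\DeclareMathOperator{\Ext}{Ext}

\title{An aspherical manifold with no finite graph model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a closed aspherical manifold $M$ that is not the discrete homotopy type of any finite graph. More precisely, if $G$ is a finite graph whose first two discrete homotopy groups agree with those of $M$, then $A_k(G)\neq 0$ for infinitely many $k$. By contrast, $M$ is the discrete homotopy type of an infinite graph, and finite graphs approximate it in every finite range of degrees. The proof has two ingredients: maps to the $2$-sphere that die in graphs but survive a suspension, and a group in which some small $2$-spheres bound only exponentially large balls.
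\end{abstract}
\maketitle

\section{Introduction}

The discrete homotopy groups $A_n(G)$ of a graph $G$ were defined by Barcelo, Kramer, Laubenbacher and Weaver \cite{BKLW}, using maps from grids in place of maps from spheres. Babson et al.\ \cite{BBLL} associated to $G$ a cell complex $NG$, now called its \emph{nerve}, whose cells are the maps from hypercubes to $G$. Carranza and Kapulkin \cite{CK24} proved that
\begin{equation}
A_n(G)\cong\pi_n(NG).
\label{eq:ck}
\end{equation}
We say that $G$ \emph{models} a space if $NG$ is homotopy equivalent to it. Even a small graph has cells in every dimension, and it is hard to tell which spaces finite graphs can model.

For aspherical spaces the evidence has been encouraging. Lutz \cite{Lutz} showed that $A_n(G)=0$ for all $n\geq2$ if $G$ has no 3- or 4-cycles, following the homological result of \cite{BGJW}. Thus every finite 1-dimensional complex is modeled by a subdivision of itself. Carranza and Kapulkin \cite{CK26} construct, from any finite complex and any $k$, a finite graph with the same homotopy $k$-type. Wille \cite{Wille} showed that every aspherical complex is modeled by a graph, which is in general infinite.

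In the other direction, Ivanov and Xu \cite{IX} recently showed that no graph models $S^2\vee S^2$. Their obstruction comes from the higher homotopy of the space to be modeled. It therefore says nothing about aspherical spaces, and it does not distinguish finite graphs from infinite ones. This leaves the question of whether Lutz's theorem has an analog in higher dimensions: is every finite aspherical complex modeled by some finite graph? Our main result is that the answer is no.

\begin{thm}\label{thm:main}
There is a group $\Gamma$ with a finite classifying space that has the following property. If $G$ is a finite connected graph such that $\Gamma$ is a retract of $A_1(G)$ and $A_2(G)=0$, then $A_k(G)\neq0$ for infinitely many $k$.
\end{thm}

Every finite aspherical complex is a retract of a closed aspherical manifold \cite[Theorem 11.1.1]{Davis}, so we obtain the following.

\begin{cor}
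There is a closed aspherical manifold that is not modeled by any finite graph.
\end{cor}

In particular, no cubulation of this manifold, however fine, has a 1-skeleton that models it. The theorem also rules out every other construction, since $G$ is arbitrary.

The proof rests on a second theorem, about discretizations of the sphere. For $\delta>0$, let $\Sd$ be the graph with vertex set $S^2\times\{0,1\}$ in which $(p,i)$ and $(p',i')$ are adjacent if $i\ne i'$ and $d(p,p')<\delta$. There is a canonical homotopy class $\iota:S^2\to N\Sd$.

\begin{thm}\label{thm:sphere}
For every sufficiently small $\delta>0$ there are a finite pointed complex $Y$ and a map $\alpha:Y\to S^2$ such that
\begin{enumerate}[(i)]
\item $Y$ is $\lfloor\log_2(1/\delta)\rfloor$-connected and $\dim Y\leq\delta^{-80}$;
\item $\iota\circ\alpha:Y\to N\Sd$ is null-homotopic;
\item $\Sigma\alpha:\Sigma Y\to S^3$ is not null-homotopic.
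\end{enumerate}
\end{thm}

Two ideas here are due to Ivanov and Xu. The first is that a slowly varying map which vanishes on a lattice dies in a nerve \cite[Theorem 2.4]{IX}; our proof of (ii) is a twisted version of this. The second is to round points to vertices by two rules that alternate with parity \cite[Lemma 2.2]{IX}. Their essential maps, however, are built from Whitehead products and vanish after one suspension. We need maps that do not, and we also need the polynomial bound in (i). Both come from an effective form of Miller's theorem \cite{Miller}.

Here is how the two theorems fit together. The universal cover $\tG$ of $G$ contains spheres of size polynomial in a parameter $n$, whose fillings are detected by a map $\psi$ to $S^3$ supported at a distance exponential in $n$. On such a sphere $\alpha$ has two null-homotopies: one through the filling, and one that stays on the sphere. Together they form a map $\Sigma Y\to N\tG$. Because $\dim Y$ is only polynomial in $n$, the map $\psi$ extends over all the cells involved, and the composite is $\pm\Sigma\alpha$.

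Section \ref{sec:basic} fixes terminology. Sections \ref{sec:die} and \ref{sec:survive} prove Theorem \ref{thm:sphere}. Section \ref{sec:group} constructs $\Gamma$, and Section \ref{sec:proof} proves Theorem \ref{thm:main}. Section \ref{sec:final} lists what remains open.

\section{Basic definitions}\label{sec:basic}

\subsection{Graphs and nerves}

Graphs are simple and undirected, and may be infinite. We write $u\simeq v$ if the vertices $u$ and $v$ are equal or adjacent. A \emph{graph map} is a function on vertices that preserves $\simeq$. Graph maps $f$ and $g$ are \emph{adjacent} if $f(v)\simeq g(v)$ for all $v$. A graph is \emph{contractible} if a finite chain of adjacent maps joins its identity to a constant map. For example, a complete bipartite graph with nonempty parts is contractible, because its identity is adjacent to a map onto one edge.

A \emph{$k$-cube} of $G$ is a graph map from the hypercube graph $\{0,1\}^k$ to $G$. The cubes form a cubical set with connections, and $NG$ is its realization \cite{CK24}. We use \eqref{eq:ck} freely. The nerve of a contractible graph is contractible \cite{CK24,Lutz}. We write $Z^{(k)}$ for the $k$-skeleton of a complex $Z$.

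The group $A_1(G)$ is the fundamental group of the complex obtained from $G$ by filling its 3- and 4-cycles \cite{BKLW}. Let $\tG$ be the 1-skeleton of the universal cover of that complex. A cube of $G$ lifts uniquely to $\tG$ once one vertex is lifted, so $N\tG$ is the universal cover of $NG$.

We will make repeated use of the \emph{carrier lemma}. Suppose that each closed cell $c$ of a regular cell complex is assigned a contractible subspace $Z_c$ of a space $Z$, with $Z_{c'}\subseteq Z_c$ for $c'\subseteq c$. Then some map to $Z$ sends every $c$ into $Z_c$, and any two such maps are homotopic through such maps.

\subsection{The graphs $\Sd$}

For $U\subseteq S^2$, let $\Sd[U]$ be the subgraph of $\Sd$ induced by $U\times\{0,1\}$. If $U$ is nonempty and has diameter less than $\delta$, then $\Sd[U]$ is complete bipartite. Let $U_p$ be the open ball of radius $\delta/4$ about $p$, and put $N_*=N\Sd[U_*]$, where $*$ is the base point.

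\begin{mydef}
Let $Z$ be a compact polyhedron. A map $\phi:Z\to N\Sd$ \emph{approximates} a map $F:Z\to S^2$ if $\phi(z)\in N\Sd[U_{F(z)}]$ for all $z\in Z$.
\end{mydef}

\begin{lemma}\label{lem:approx}
Every $F$ has an approximation. If $F=*$ on a subpolyhedron $Z'$, then any two approximations of $F$ are homotopic as maps $(Z,Z')\to(N\Sd,N_*)$.
\end{lemma}

\begin{proof}
Triangulate $(Z,Z')$ so that $F(c)$ has diameter less than $\delta/4$ for each simplex $c$. For existence, use the carrier $N\Sd[F(c)]$. For uniqueness, replace $F(c)$ by its $\delta/4$-neighborhood.
\end{proof}

We define $\iota:S^2\to N\Sd$ to be an approximation of the identity. We may take its image to lie in the 2-skeleton. Note that $\iota\circ F$ approximates $F$.

\section{Maps that die in graphs}\label{sec:die}

We construct $\alpha$ and prove Theorem \ref{thm:sphere}(ii). Starting from a map with one real variable $x$, we double the number of real variables $L$ times without increasing the Lipschitz constant. A Fourier transform then makes the map vary slowly in each coordinate. Throughout, $L\geq2$ is a power of $2$.

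\subsection{The starting map}

Call a pointed map \emph{$K$-onto} if it is surjective on reduced mod 2 complex $K$-homology. This is the Morava $K$-theory $K(1)$, whose coefficients form a graded field. Hence smash products of $K$-onto maps are $K$-onto, and a map to a sphere is $K$-onto if and only if it is nonzero on reduced mod 2 $K$-cohomology. Let $P^k=S^{k-1}\cup_2e^k$ and $I=[0,1]$.

\begin{lemma}\label{lem:start}
There are a finite pointed simplicial complex $T$ of dimension $5L+4$, homotopy equivalent to $P^4\wedge(P^5)^{\wedge L}$, and a map
\[g:\R\times(S^2\times I)^L\times T\to S^3\]
with the following properties.
\begin{enumerate}[(i)]
\item We have $g(x,(p_1,s_1),\ldots,(p_L,s_L),t)=*$ if $|x|\geq1$, or $t=*$, or some $p_l=*$, or some $s_l\in\{0,1\}$.
\item The induced map $S^1\wedge(S^3)^{\wedge L}\wedge T\to S^3$ is $K$-onto.
\item For fixed $p_1,\ldots,p_L,t$, the map $g$ is $L^{a}$-Lipschitz in $(x,s_1,\ldots,s_L)$ for the maximum norm, where $a$ is an absolute constant.
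\end{enumerate}
\end{lemma}

\begin{proof}
We use three maps. The pinch map $P^8\to S^8$ is $K$-onto. The Adams map \cite{Adams}, which is an isomorphism on $K$-theory, desuspends to a map $P^{13}\to P^5$ \cite{CN}. Finally, let $P^5\to S^3$ extend the generator of $\pi_4(S^3)$. The operation $Sq^1Sq^2+Sq^2Sq^1$ is nonzero on the bottom class of its mapping cone. This operation is the first differential of the Atiyah--Hirzebruch spectral sequence for mod 2 $K$-theory, so the generator on $S^3$ does not extend over the cone. Thus this map is $K$-onto as well. We obtain $K$-onto maps
\[\mu:P^8\wedge P^8\to P^{16}\to P^8,\qquad \nu:P^5\wedge P^8\to P^{13}\to P^5\to S^3.\]

Iterating $\mu$ along a binary tree of depth $\log_2L$ and then applying $\nu$ gives a $K$-onto map $P^5\wedge(P^8)^{\wedge L}\to S^3$. Precompose with homotopy equivalences $S^1\wedge P^4\to P^5$ and $S^3\wedge P^5\to P^8$ to obtain $g$. Represent $\mu$, $\nu$ and these two equivalences by piecewise linear maps on the corresponding products, sending the collapsed subspaces to base points. These four maps are Lipschitz and do not depend on $L$. Each level of the tree multiplies the Lipschitz constant by a fixed factor, which gives (iii). Replacing $P^4\wedge(P^5)^{\wedge L}$ by an equivalent simplicial complex $T$ affects none of the three properties.
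\end{proof}

Let $\eta:S^3\to S^2$ be the Hopf map, and put $f=\eta\circ g$. Then $f$ is $\kappa$-Lipschitz in the sense of (iii), with $\kappa=O(L^a)$.

\subsection{Doubling}

Let $E=S^2\times S^2\times\partial I^2$, with the involution $(p,p',s,s')\mapsto(p',p,s',s)$. Define an invariant map $w:E\to S^2\wedge(I/\partial I)=S^3$ by
\[w(p,p',s,s')=\begin{cases}p\wedge s&\text{if }s'\in\{0,1\}\\ p'\wedge s'&\text{if }s\in\{0,1\}.\end{cases}\]
This is the commutator of the loops $p$ and $p'$ in $S^3$; its symmetry is familiar from the study of symmetric squares \cite{JTTW}. The group $V=(\Z/2)^L$ acts on $E^L$ factorwise, and on $\R^V$ by translating indices.

\begin{lemma}\label{lem:double}
There is a $V$-invariant map $F:\R^V\times E^L\times T\to S^2$ such that
\begin{enumerate}[(i)]
\item $F(x,e,t)=*$ if $t=*$ or $\|x\|_\infty\geq L+1$;
\item $F$ is $\kappa$-Lipschitz in $x$ for the maximum norm;
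\item if $x=(x_0,\ldots,x_0)$, then $F(x,e,t)=f(x_0,w(e_1),\ldots,w(e_L),t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $V_l=(\Z/2)^l$. Starting with $F_0=f$, we construct $V_l$-invariant maps
\[F_l:\R^{V_l}\times E^l\times(S^2\times I)^{L-l}\times T\to S^2\]
with two properties. First, $F_l=*$ if $t=*$, or $\|x\|_\infty\geq l+1$, or one of the $L-l$ coordinates in $I$ is $0$ or $1$. Second, $F_l$ is $\kappa$-Lipschitz jointly in $x$ and those coordinates, for the maximum norm.

Given $F_{l-1}$, write a point of $\R^{V_l}$ as a pair $(x,x')$ of points of $\R^{V_{l-1}}$. Let $\tau(x)$ be the point of $I$ nearest to $l+1-\|x\|_\infty$. For $e\in E^{l-1}$ and $z\in(S^2\times I)^{L-l}$, set
\begin{multline*}
F_l\bigl((x,x'),(e,(p,p',s,s')),z,t\bigr)\\
=F_{l-1}\bigl(x,e,(p,\min\{s,\tau(x')\}),z,t\bigr)\vee F_{l-1}\bigl(x',e,(p',\min\{s',\tau(x)\}),z,t\bigr),
\end{multline*}
where $u\vee *=*\vee u=u$. At least one of the two terms is $*$. This is clear if $\|x\|_\infty\geq l$ or $\|x'\|_\infty\geq l$. Otherwise $\tau(x)=\tau(x')=1$, and one of $s,s'$ is $0$ or $1$. So $F_l$ is well defined and continuous, and it is visibly $V_l$-invariant.

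If $\|x\|_\infty\geq l+1$, then the first term is $*$, and so is the second because $\tau(x)=0$. The same holds for $x'$, and the other vanishing conditions are inherited. Each term is $\kappa$-Lipschitz, since $\tau$ and $\min$ are 1-Lipschitz. If different terms are nontrivial at the two ends of a segment, then both equal $*$ at some point of the segment, so $F_l$ is $\kappa$-Lipschitz too.

Take $F=F_L$. In (iii), both sides are $*$ if $|x_0|\geq1$, and all values of $\tau$ are $1$ if $|x_0|<1$.
\end{proof}

\subsection{The map $\alpha$}

Let $V^*\subseteq\R^V$ be the set of characters $V\to\{\pm1\}$. For $y\in\R^{V^*}$ put
\[x(y)=\epsilon\sum_{\chi\in V^*}y_\chi\,\chi,\qquad \epsilon=2(L+1)2^{-L/2}.\]
In the coordinates $y$, the group $V$ acts by sign changes. By orthogonality of characters,
\begin{equation}
\epsilon\|y\|_2\leq\|x(y)\|_\infty\leq\epsilon\|y\|_1.
\label{eq:fourier}
\end{equation}
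Call $y$ a \emph{lattice point} if all its coordinates lie in $\Z+\frac12$. Let $J=[-2^L-\frac12,2^L+\frac12]^{V^*}$, divided into unit cubes whose vertices are lattice points. If $y$ is a lattice point or lies in $\partial J$, then $\|y\|_2\geq\frac122^{L/2}$. In that case \eqref{eq:fourier} gives $\|x(y)\|_\infty\geq L+1$, so $F(x(y),e,t)=*$.

Let $m=2^{12L+8}$ and $W=(E\times S^m)^L\times T$. Using the antipodal action on each $S^m$, the group $V$ acts freely on $W$. Put $Y'=(J\times W)/V$, and let $Y''$ be the part where $y\in\partial J$ or $t=*$. Ignoring the factors $S^m$, the map $F$ induces maps
\[\alpha':Y'\to S^2,\qquad \alpha:Y=Y'/Y''\to S^2.\]

\begin{prop}\label{prop:die}
If $\kappa\epsilon<\delta/2$, then $\iota\circ\alpha$ is null-homotopic.
\end{prop}

\begin{proof}
Triangulate $W$ invariantly, with $\{t=*\}$ as a subcomplex. Do this so finely that every simplex is disjoint from its translates, and that for each fixed $y$ the map $\alpha'$ varies by less than $\delta/4$ on every simplex. Then $Y'$ is a regular cell complex whose cells are products of a cube of $J$ and a simplex of $W$.

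For each closed cell $c$, let $G_c$ be the graph on $c\times\{0,1\}$ in which $(y,u,i)$ and $(y',u',i')$ are adjacent if $i\neq i'$ and $\|y-y'\|_1\leq1$. Let $G_c^0$ be the subgraph induced by the vertices for which $y$ is a lattice point. Both graphs are contractible. Indeed, fix a vertex $(y_0,u_0)$ of $c$, and let $y^{(k)}$ be obtained from $y$ by replacing its first $k$ coordinates with those of $y_0$. The functions
\[(y,u,i)\mapsto(y^{(k)},u_0,i+k+1\bmod 2),\qquad k=0,\ldots,2^L,\]
are graph maps of $G_c$ preserving $G_c^0$. The first is adjacent to the identity, consecutive ones are adjacent, and the image of the last is an edge.

Let $G'$ be the union of the graphs $G_c$. By \eqref{eq:fourier} and Lemma \ref{lem:double}(ii), the function $h=\alpha'\times\mathrm{id}$ is a graph map $G'\to\Sd$. It sends every $G_c^0$ into $\Sd[\{*\}]$, and likewise every $G_c$ with $c\subseteq Y''$.

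Subdivide $Y'$ into simplices $c'$ on which $y$ varies by at most $1$ in the $\ell_1$-norm and $\alpha'$ varies by less than $\delta/4$. Let $\phi:Y'\to NG'$ be carried by the nerves of the complete bipartite graphs on $c'\times\{0,1\}$. Then $Nh\circ\phi$ approximates $\alpha'$. Let $\phi^0:Y'\to NG'$ be carried by the nerves $NG_c^0$. Then $Nh\circ\phi^0$ has image in $N_*$. Both $\phi$ and $\phi^0$ are carried by the nerves $NG_c$, so they are homotopic through such maps.

By Lemma \ref{lem:approx}, it follows that $\iota\circ\alpha':(Y',Y'')\to(N\Sd,N_*)$ is homotopic through maps of pairs to a map into $N_*$. Since collapsing the contractible subcomplex $N_*$ is a homotopy equivalence, $\iota\circ\alpha$ is null-homotopic.
\end{proof}

\section{Surviving a suspension}\label{sec:survive}

We prove Theorem \ref{thm:sphere}(iii). Write $\bar E=E/(\Z/2)$ and $\hat E=(E\times S^m)/(\Z/2)$, and put
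\[Z_l=S^1\wedge(\bar E_+)^{\wedge l}\wedge(\hat E_+)^{\wedge(L-l)}\wedge T,\qquad 0\leq l\leq L.\]
The projection $\hat E\to\bar E$ gives maps $Z_0\to Z_1\to\cdots\to Z_L$. The map $w$ induces $\bar w:\bar E_+\to S^3$, and composing $L$ copies of $\bar w$ with $g$ gives $\bar g:Z_L\to S^3$. Let $h_l:\Sigma Z_l\to S^3$ be the pullback of $\Sigma(\eta\circ\bar g)$.

The part of $Y$ where $y_\chi=0$ for every nontrivial character $\chi$ is a copy of $Z_0$. By Lemma \ref{lem:double}(iii), the restriction of $\Sigma\alpha$ to $\Sigma Z_0$ is homotopic to $h_0$. So it suffices to show that $h_0$ is essential. We first treat $h_L$.

\subsection{The orbit space}

\begin{lemma}\label{lem:orbit}
The map $h_L$ is not null-homotopic.
\end{lemma}

\begin{proof}
We first show that $\bar w$ is $K$-onto. The space $\bar E$ is the double mapping cylinder of two copies of the quotient map from $S^2\times S^2$ to the symmetric square $\mathbb CP^2$. The map $\bar w$ collapses the two ends, and on $\Sigma((S^2\times S^2)_+)$ it is the sum of the two projections. Write $K^0(S^2\times S^2)=\Z[x_1,x_2]/(x_1^2,x_2^2)$. By exactness, we must show that $x_1+x_2$ is not in the image of $K^0(\mathbb CP^2)$ modulo 2. The line bundle $\mathcal O(1)$ pulls back to $(1+x_1)(1+x_2)$, whose square is $1$ modulo 2. So the image is spanned by $1$ and $x_1+x_2+x_1x_2$, as required. It follows that $\bar g$ is $K$-onto.

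Let $C$ be the mapping cone of $\eta\circ\bar g$. There is a map $C\to\mathbb CP^2$ that is the identity on $S^2$ and induces $\Sigma\bar g$ on the quotients by $S^2$. Let $x\in\widetilde K^0(C)$ be the pullback of $\mathcal O(1)-1$. Then $x^2$ is the pullback of a generator of $\widetilde K^0(S^4)$ under $C\to\Sigma Z_L\to S^4$. Since $\bar g$ is $K$-onto and $\widetilde K^{-1}(S^2;\Z/2)=0$, the class $x^2$ is not divisible by $2$.

Suppose that $h_L$ is null. Then the inclusion $S^2\to\Omega S^3$ extends to a map from $C$ into a finite stage of the James construction. That stage has only even cells, so its $K$-theory is torsion-free. The generator of $K^1(S^3)$ gives a class $e$ on it that restricts to $x|_{S^2}$ and whose Chern character is concentrated in degree 2. The second Adams operation therefore sends $e$ to $2e$, and so $e^2=2e+2\lambda^2(e)$. Let $x'$ be the pullback of $e$ to $C$. Then $x-x'$ vanishes on the mapping cylinder part of $C$, and $x+x'$ vanishes on the cone, so their product is zero. Hence $x^2=x'^2$ is divisible by $2$, a contradiction.
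\end{proof}

\subsection{An effective form of Miller's theorem}

If $m$ were infinite, then the passage from $h_L$ to $h_0$ would follow from Miller's theorem that the space of pointed maps $\R P^\infty\to S^3$ is weakly contractible. We show that our value of $m$ is large enough.

Cohomology now has coefficients in $\F$. For an unstable module $M$ over the Steenrod algebra, abbreviate $\Ext^s(M)=\Ext^s_{\mathcal U}(\Sigma^3\F,M)$. We use the following standard results.

\begin{enumerate}[(A)]
\item Let $\{R_j\}$ be the mod 2 Bousfield--Kan tower of $S^3$, whose limit is the 2-completion. For a finite pointed complex $Z$, let $D_j(Z)$ be the image of $[\Sigma Z,R_{j+1}]\to[\Sigma Z,R_j]$, with $D_{-1}(Z)=0$. These groups are finite, and there are exact sequences
\[\Ext^j(\Sigma^{j+1}\tH^*Z)\to D_j(Z)\to D_{j-1}(Z).\]
This is the $E_2$-page of the unstable Adams spectral sequence; see \cite[IX.4]{BK} and \cite{Miller}.

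\item We have $\Ext^s(M\otimes\tH^*\R P^\infty)=0$ for all $s$ and $M$. Indeed, the left adjoint of $-\otimes\tH^*\R P^\infty$ is the reduced Lannes functor, which is exact and vanishes on finite modules \cite{Schwartz}.

\item The group $\Ext^s(\Sigma^{3+s+k}\F)$ is the homology, in length $s$ and stem $k$, of a complex whose basis is the set of monomials $\lambda_{i_1}\cdots\lambda_{i_s}$ with $0\leq i_1\leq2$ and $0\leq i_{r+1}\leq2i_r$. The stem is $\sum i_r$. The differential raises length by one and lowers stem by one. Right multiplication by $\lambda_0$ induces the connecting map of the nontrivial extension of $\Sigma^v\F$ by $\Sigma^{v+1}\F$. See \cite{BC}.
\end{enumerate}

Put $d=\dim Z_L=10L+5$ and $j_0=d+2L$, so that $m=2^{j_0+3}$. Call a finite pointed complex $Z$ \emph{negligible} if $D_j(Z)=0$ for all $j\leq j_0$.

\begin{lemma}\label{lem:ext}
Let $Z$ be a finite pointed complex.
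\begin{enumerate}[(i)]
\item If $\tH^*Z$ is concentrated in degrees greater than $m$, then $Z$ is negligible.
\item The complex $Z\wedge\R P^m$ is negligible.
\item The map $D_j(Z_L)\to D_{j-1}(Z_L)$ is injective for $j>d$.
\end{enumerate}
\end{lemma}

\begin{proof}
A monomial of length $s$ in (C) has stem at most $2^{s+1}-2$. So the $s$th term of a minimal projective resolution of $\Sigma^3\F$ is generated in degrees at most $2^{s+2}$. Consequently $\Ext^s(M)=0$ for $s\leq j_0+1$ whenever $M$ is concentrated in degrees greater than $m$. With (A), this gives (i). The kernel of $\tH^*\R P^\infty\to\tH^*\R P^m$ is concentrated in such degrees, so (B) and the long exact sequence give (ii).

A monomial whose length exceeds its stem ends in $\lambda_0$. Hence multiplication by $\lambda_0$ is bijective on chains of length $s$ and stem $k$ when $s\geq k$, and on homology when $s\geq k+2$. Since $P^4$ is a smash factor of $Z_L$, the module $\Sigma^{j+1}\tH^*Z_L$ has a finite filtration whose quotients are nontrivial extensions of $\Sigma^v\F$ by $\Sigma^{v+1}\F$ with $v\leq j+d$. For such a quotient, the two connecting maps on either side of $\Ext^j$ start in lengths $j-1$ and $j$, and in stems at most $d-2$. Both are bijective if $j>d$. Thus $\Ext^j(\Sigma^{j+1}\tH^*Z_L)=0$, and (A) gives (iii).
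\end{proof}

\begin{prop}\label{prop:survive}
The map $h_0$ is not null-homotopic.
\end{prop}

\begin{proof}
Let $E_0\subseteq E$ be the fixed set of the involution. The map $\hat E\to\bar E$ is the projection $E_0\times\R P^m\to E_0$ over $E_0$, and an $S^m$-bundle elsewhere. Its mapping cone therefore contains $(E_0)_+\wedge\Sigma\R P^m$, and the quotient has cohomology only in degrees greater than $m$. Smashing with the other factors and using Lemma \ref{lem:ext}, we see that the mapping cone $C_l$ of $Z_{l-1}\to Z_l$ has a subcomplex $C_l'$ such that both $C_l'$ and $C_l/C_l'$ are negligible.

Suppose that $h_{l-1}$ is null in $R_j$, where $2\leq j\leq j_0$. Then $h_l$ extends to a map $\Sigma C_l\to R_j$. In $R_{j-1}$ this extension is null on $\Sigma C_l'$, so it factors through $\Sigma(C_l/C_l')$, and so it is null in $R_{j-2}$. Thus $h_l$ is null in $R_{j-2}$.

If $h_0$ were null, then $h_L$ would therefore be null in $R_{j_0-2L}=R_d$. By Lemma \ref{lem:ext}(iii) it would be null in every $R_j$. The homotopy groups of the relevant mapping spaces are finite, so there is no $\lim^1$ term, and $h_L$ would be null in the 2-completion of $S^3$. The fiber of the completion map has uniquely 2-divisible homotopy groups, while $\Sigma Z_L$ has finite 2-primary reduced homology. So $h_L$ would be null, contrary to Lemma \ref{lem:orbit}.
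\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
Let $L$ be the least power of $2$ with $L\geq3\log_2(1/\delta)$. For small $\delta$ we have $\kappa\epsilon<\frac122^{-L/3}\leq\delta/2$, so (ii) follows from Proposition \ref{prop:die}. Proposition \ref{prop:survive} gives (iii). Since $T$ is a smash factor of $Y$, the complex $Y$ is $L$-connected. Finally, $L<6\log_2(1/\delta)$, so for small $\delta$
\[\dim Y=2^L+L(5+m)+5L+4\leq2^{13L}\leq\delta^{-80}.\qedhere\]
\end{proof}

\section{Small spheres that bound large balls}\label{sec:group}

We now construct $\Gamma$. Give $\R^2$ the $\ell_1$-norm. For $D>0$, let $\beta:\R^2\to S^2$ collapse the complement of $\{\|z\|<D/8\}$ to the base point. Given a space $Z$ with maps $\rho:Z\to\R^2$ and $\theta:\{\|\rho\|<D/2\}\to S^1=\R/\Z$, we write
\[\theta\wedge\beta\rho:Z\to S^1\wedge S^2=S^3\]
for their smash product, extended by the base point where $\theta$ is undefined. The universal cover of a finite simplicial complex carries its lifted path metric.

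\begin{prop}\label{prop:group}
There are a finite aspherical simplicial complex $X$ and a constant $C$ with the following property. For every sufficiently large $n$ there are a number $D\geq2^n$ and maps
\[\rho:\tX\to\R^2,\qquad\theta:\{\|\rho\|<D/2\}\to S^1,\qquad b:\mathbb B^3\to\tX\]
such that
\begin{enumerate}[(i)]
\item $\rho$ is $C$-Lipschitz;
\item $b|_{S^2}$ is a $Cn^3$-Lipschitz map into $\tX^{(2)}$, along which $\|\rho\|\geq D-Cn^3$;
\item $(\theta\wedge\beta\rho)\circ b:\mathbb B^3/S^2\to S^3$ has degree $\pm1$.
\end{enumerate}
\end{prop}

The group in Theorem \ref{thm:main} is $\Gamma=\pi_1(X)$. Groups in which 2-spheres have fillings of enormous volume were constructed in \cite{BBD}. Large volume is not enough for us, since we need the filling to be detected by a map of this special form. Our construction uses the loops that prevent the kernel of $F_2\times F_2\to\Z$ from being finitely presented, as in \cite{BB}. The embedding in Lemma \ref{lem:embed} is in the spirit of Bieri's doubling trick \cite{BBMS} and its refinement by Brady and Tran \cite{BT}.

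\subsection{The group}

Let
\[\Lambda=(\Z^2*\Z^2)\times(\Z^2*\Z^2),\qquad \Phi=\Z^2*\Z^2*\Z^2*\Z^2.\]
For $v\in\Z^2$, write $v_a,v_b$ for its copies in $\Z^2*\Z^2$ and $v_1,\ldots,v_4$ for its copies in $\Phi$. The matrix $\varphi=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ acts on every copy of $\Z^2$, and hence on $\Lambda$ and $\Phi$. Define a $\varphi$-equivariant homomorphism $\sigma:\Phi\to\Lambda$ by
\[\sigma(v_1)=(v_a,v_a^{-1}),\quad\sigma(v_2)=(v_b^{-1},v_a),\quad\sigma(v_3)=(v_b,v_b^{-1}),\quad\sigma(v_4)=(v_a^{-1},v_b).\]
Let $u_n=v_1v_2v_3v_4$ with $v=\varphi^n(1,0)$. Then $u_n=\varphi^n(u_0)$ and $\sigma(u_n)=1$. Put
\[H_1=(\Lambda\times\Phi)*_\Phi(\Phi\rtimes_\varphi\langle k\rangle),\qquad H=\langle H_1,y\mid[y,\sigma(u)u]=1\text{ for }u\in\Phi\rangle.\]
Since $k^nu_0k^{-n}=u_n=\sigma(u_n)u_n$, the word $\ell_n=[k^nu_0k^{-n},y]$ is trivial in $H$.

The class of groups with finite classifying spaces is closed under direct products, and under amalgams and HNN extensions over subgroups in the class. So it contains $H$, as well as the groups $B$ and $\Gamma$ below.

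\begin{lemma}\label{lem:embed}
The group $H$ embeds in a group $B$ with a finite classifying space, in which $\ell_n$ can be reduced to the empty word by $O(n^2)$ applications of relations, through words of length $O(n)$.
\end{lemma}

\begin{proof}
Let $\bar\Lambda$ be a second copy of $\Lambda$, and put
\begin{align*}
B_0&=\langle\Lambda\times\bar\Lambda,y\mid[y,\lambda\bar\lambda]=1\text{ for }\lambda\in\Lambda\rangle=(\Lambda*\langle y\rangle)\rtimes\bar\Lambda,\\
H_0&=\langle\Lambda\times\Phi,y\mid[y,\sigma(u)u]=1\text{ for }u\in\Phi\rangle=(\Lambda*\langle y\rangle)\rtimes\Phi.
\end{align*}
Here $\bar\lambda$ fixes $\Lambda$ and sends $y$ to $\lambda^{-1}y\lambda$, and $\Phi$ acts through $\sigma$. Note that $H=H_0*_\Phi(\Phi\rtimes\langle k\rangle)$. Let
\[B_1=\bigl(B_0*_{\bar\Lambda}(\bar\Lambda\rtimes_\varphi\langle c_1\rangle)\bigr)\times(\Phi\rtimes_\varphi\langle c_2\rangle).\]
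Map $H_0$ to $B_1$ by the identity on $\Lambda*\langle y\rangle$ and by $u\mapsto(\overline{\sigma(u)},u)$ on $\Phi$. The semidirect product decompositions show that this is injective, and we identify $H_0$ and $\Phi$ with their images. The element $c=c_1c_2$ acts on $\Phi$ by $\varphi$. Thus $Q=\langle\Phi,c\rangle$ is $\Phi\rtimes\langle c\rangle$, and the exponent of $c_2$ shows that $H_0\cap Q=\Phi$.

Let $B=B_1*_Q(Q\times\langle z\rangle)$ and $k=cz$. The subgroup $\Phi\rtimes\langle k\rangle$ of $Q\times\langle z\rangle$ also meets $Q$ exactly in $\Phi$. By the normal form theorem for amalgams, $H_0$ and $k$ generate a copy of $H$.

Since $z$ commutes with $c$ and $u_0$, we can change $k^nu_0k^{-n}$ to $c^nu_0c^{-n}$ in $O(n^2)$ steps. Since $\sigma(u_0)=1$, the element $u_0$ lies in the second factor of $B_1$. So $O(n^2)$ more steps give $c_2^nu_0c_2^{-n}$, every letter of which commutes with $y$. All intermediate words have length $O(n)$.
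\end{proof}

We define
\[\Gamma=\langle B,t\mid[t,h]=1\text{ for }h\in H\rangle.\]
Choose finite classifying spaces as graphs of spaces. Thus $X_H$ is obtained from $X_{H_1}$ by attaching a cylinder $X_\Phi\times I$ for the letter $y$. Likewise $X$ is obtained from $X_B$ by attaching both ends of $X_H\times I$ by the same map. We take all attaching maps to be simplicial, and triangulate $X$.

\subsection{The sphere and its filling}

\begin{proof}[Proof of Proposition \ref{prop:group}]
Let $F_2$ be the free group on $a$ and $b$, with Cayley tree $\mathcal T$. The presentations above show that $\Gamma$ retracts onto $\Lambda$ by killing $\bar\Lambda$, the second factor of $B_1$, and the letters $y,c_1,z,t$. Composing with $v_a\mapsto a^{i}$ and $v_b\mapsto b^{i}$, where $i$ is the first coordinate of $v$, gives a homomorphism $q:\Gamma\to F_2\times F_2$. It kills $\Phi$ and $k$. Realize it by an equivariant Lipschitz map $\tilde q:\tX\to\mathcal T\times\mathcal T$ that preserves base points and does not depend on the $I$-coordinate in any lift of $X_H\times I$.

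Let $D\geq2^n$ be the first coordinate of $\varphi^n(1,0)$, and let $o=(a^D,1)$. For $i=1,2$, let $\xi_i:\mathcal T\to\R$ be the signed distance from $o_i$, taken negative on the branch through $o_ia^{-1}$ and positive on the other branches. Put $\rho=(\xi_1\times\xi_2)\circ\tilde q$. Then (i) holds, and $\|\rho(x)\|$ is the $\ell_1$-distance from $\tilde q(x)$ to $o$. At the base point, $\rho=(-D,0)$.

Consider the cylinder $\tX_H\times I\subseteq\tX$ at the base point. Inside $\tX_H$, let $\mathcal W$ be the cylinder $\tX_\Phi\times I$ at the base point. It separates $\tX_H$ into two sides. The set $\tilde q(\mathcal W)$ lies within a bounded distance of $q(\sigma(\Phi))$. Elements of this subgroup have total exponent sum $0$, while $o$ has exponent sum $D$. Therefore $\|\rho\|\geq D-O(1)$ on $\mathcal W$.

Let $\gamma$ equal $1$ on the side of $\mathcal W$ containing the base point, and $0$ on the other side. For large $n$, the function $\gamma$ is defined and locally constant on the part of $\tX_H$ where $\|\rho\|<D/2$. On $\{\|\rho\|<D/2\}$ define
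\[\theta(x,s)=\gamma(x)s\in\R/\Z\quad\text{for }(x,s)\in\tX_H\times I,\]
and $\theta=0$ off this cylinder. This map is continuous.

Next we build $b$. The word $\ell_n$ gives a loop in $\tX_H$, which bounds a disk $\Delta$ there. The cylinder $\tX_H\times I$ joins two copies of $\tX_B$. In each copy, Lemma \ref{lem:embed} gives a second disk bounded by $\ell_n$. This disk lies in the 2-skeleton, and it has an $O(n^3)$-Lipschitz parametrization, since it is a concatenation of $O(n^2)$ homotopies that are each $O(n)$-Lipschitz. These two small disks and $\ell_n\times I$ form a sphere through the base point, which satisfies (ii). To fill it, take $\Delta\times I$ together with a ball in each of the two contractible copies of $\tX_B$, bounded by $\Delta$ and the small disk. This defines $b$.

The map $\theta\wedge\beta\rho$ is constant on the two balls. So the degree in (iii) is, up to sign, the degree of $\beta\rho$ on the part of $\Delta$ where $\gamma=1$. We choose $\Delta$ to make this easy to compute. The loop $\ell_n$ crosses $\mathcal W$ twice, at the points $1$ and $u_n$ of $\tX_\Phi$. Join these points by the path $\omega$ that spells $v_1v_2v_3v_4$, writing each $v_i$ as a power of $(1,0)$ followed by a power of $(0,1)$. Let $\Delta$ consist of the strip $\omega\times I\subseteq\mathcal W$ and one disk in each of the two adjacent copies of $\tX_{H_1}$.

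Only the disk on the side $\gamma=1$ contributes. Its boundary consists of $\omega$ and the path $k^nu_0k^{-n}$. Along the latter, $\rho$ stays within a bounded distance of $(-D,0)$. The cylinder $\mathcal W$ is attached through $u\mapsto\sigma(u)u$, so along $\omega$ the map $\tilde q$ passes through
\[(1,1),\quad(a^D,a^{-D}),\quad(a^Db^{-D},1),\quad(a^D,b^{-D}),\quad(1,1).\]
Thus $\rho$ follows, within a bounded distance, the polygon with vertices $(-D,0)$, $(0,-D)$, $(D,0)$, $(0,D)$. This polygon winds once around the origin, proving (iii).
\end{proof}

\section{Finite graphs}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $G$ be as in the theorem. Then $N\tG$ is 2-connected, and $A_1(G)$ acts freely on it with finitely many orbits of cells in each dimension. Since $\tX$ is contractible, there is a map $e:N\tG\to\tX$ that is equivariant for the retraction $A_1(G)\to\Gamma$. It sends cells of dimension at most 3 to sets of bounded diameter. Take $n$ large, and let $D,\rho,\theta,b$ be as in Proposition \ref{prop:group}. All bounds and implied constants below may depend on $G$, but not on $n$.

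\smallskip\emph{Step 1: rounding.} Let $\mathcal N$ be the simplicial complex whose simplices are the nonempty subsets of the closed neighborhoods $\{u:u\simeq v\}$ in $\tG$. It is locally finite and finite-dimensional, and it contains $\tG$. Every 3-cycle of $\tG$ bounds a triangle of $\mathcal N$, and every 4-cycle bounds a pair of triangles. Hence every loop in $\tG$ is null-homotopic in $\mathcal N$. So we can choose a $\Gamma$-equivariant map $\tX^{(1)}\to\tG$ and extend it to a $\Gamma$-equivariant map $\mu:\tX^{(2)}\to\mathcal N$.

For $x\in\tX^{(2)}$, let $r(x,0)$ be a vertex at which $\mu(x)$ has a largest barycentric coordinate. Let $r(x,1)$ be a vertex whose closed neighborhood contains the support of $\mu(x)$. The largest coordinate is at least $1/(\dim\mathcal N+1)$, and the coordinates of $\mu$ are uniformly continuous by cocompactness. So there is a $\delta_0>0$ such that $r(x,0)$ lies in the support of $\mu(x')$ whenever $d(x,x')<\delta_0$. In that case
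\[r(x,0)\simeq r(x',1).\]
By cocompactness again, $e(r(x,i))$ is within a bounded distance of $x$.

\smallskip\emph{Step 2: a map from $\Sigma Y$.} Put $\delta=\delta_0/(Cn^3)$. Then $j(p,i)=r(b(p),i)$ is a graph map $j:\Sd\to\tG$. Let $G_0$ be its image, and put $\zeta=Nj\circ\iota:S^2\to NG_0^{(2)}$. Since $N\tG$ is 2-connected, $\zeta$ extends to a map $\bar\zeta:\mathbb B^3\to N\tG^{(3)}$.

Let $\alpha:Y\to S^2$ be given by Theorem \ref{thm:sphere}, and put $M=\dim Y+2$, so that $M=O(n^{240})$. The map $\zeta\circ\alpha$ has two null-homotopies. One is $\bar\zeta$ composed with the cone on $\alpha$. The other lies in $NG_0$, by Theorem \ref{thm:sphere}(ii), and we may take it to lie in the $M$-skeleton. Together they form a map
\[\Xi:\Sigma Y\to N\tG^{(M)}.\]

\smallskip\emph{Step 3: a map to $S^3$.} We claim that $(\theta\wedge\beta\rho)\circ e$ extends from the 3-skeleton to a map $\psi:N\tG^{(M)}\to S^3$. First extend $\rho\circ e$ from the 3-skeleton to a map $\rho':N\tG^{(M)}\to\R^2$, one cube at a time, sending each cube into the convex hull of the image of its boundary. A cube of dimension at most $M$ has diameter at most $M$ in $\tG$, so $\rho'$ varies by $O(M)$ on it. For large $n$ this is less than $D/8$, because $D\geq2^n$.

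Let $G_1\subseteq\tG$ be induced by the vertices with $\|\rho'\|\leq D/4$. The map $\theta\circ e$ is defined on $NG_1^{(3)}$. Since $S^1$ is aspherical, it extends to a map $\theta':NG_1\to S^1$. Define $\psi=\theta'\wedge\beta\rho'$ on $NG_1^{(M)}$, and $\psi=*$ elsewhere. This is continuous, because $\beta\rho'=*$ on every cube of dimension at most $M$ that has a vertex outside $G_1$. The claim follows.

\smallskip\emph{Step 4: conclusion.} The vertices of $G_0$ satisfy $\|\rho'\|\geq D-O(n^3)$, so $\psi=*$ on $NG_0^{(M)}$. Hence $\psi\circ\Xi$ is the composite of $\Sigma\alpha$ with the map $\psi\circ\bar\zeta:\mathbb B^3/S^2\to S^3$.

The maps $e\circ\zeta$ and $b|_{S^2}$ are a bounded distance apart. The space $\tX$ is contractible and cocompact, and therefore uniformly contractible. So these two maps are joined by a homotopy with tracks of bounded diameter, which for large $n$ stays in $\Omega=\{\|\rho\|>D/8\}$. Since $H_3(\tX,\Omega)\cong H_2(\Omega)$, the balls $e\circ\bar\zeta$ and $b$ represent the same relative class. By Proposition \ref{prop:group}(iii), the map $\psi\circ\bar\zeta$ has degree $\pm1$. Theorem \ref{thm:sphere}(iii) now shows that $\psi\circ\Xi$ is essential.

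A null-homotopy of $\Xi$ in $N\tG$ could be pushed into the $M$-skeleton, so $\Xi$ is essential as a map to $N\tG$. The connectivity of $\Sigma Y$ tends to infinity with $n$. By obstruction theory, $N\tG$ has nonzero homotopy groups in arbitrarily high degrees, and these are the groups $A_k(G)$.
\end{proof}

\section{Final remarks}\label{sec:final}

We have made no attempt to minimize the dimension of $X$. The proof applies to any finite aspherical complex satisfying Proposition \ref{prop:group}, and it needs only that $D$ grows faster than every polynomial in $n$. It does depend on 2-spheres that are hard to fill, so it leaves open the case closest to Lutz's theorem.

\begin{q}
Is every finite aspherical 2-complex modeled by a finite graph?
\end{q}

Theorem \ref{thm:main} shows that the geometry of a group, and not only its finiteness properties, can prevent it from having a finite Eilenberg--MacLane graph. We do not have a characterization of the groups that have one.

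\begin{q}
Suppose that $G$ is finite and $A_k(G)=0$ for all $k\geq2$. Must $A_1(G)$ have solvable word problem?
\end{q}

Finally, our method needs an infinite universal cover, and it says nothing about simply connected graphs. Wille \cite{Wille} constructed Eilenberg--MacLane graphs in all degrees, and we have not been able to decide whether those in degrees at least 2 can ever be finite.

\begin{q}
Is there a finite simply connected graph that has at least one, but only finitely many, nontrivial discrete homotopy groups?
\end{q}

\end{document}
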